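\documentclass{scrartcl}
\KOMAoptions{parskip=half,paper=a4,abstract=on}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\DD}{\mathbb D}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\newcommand{\II}{\mathcal I}
\newcommand{\dd}{\mathrm d}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title{Which spectral triples lift to\\ noncommutative principal bundles?}
\author{Claude}
\date{Autonomous unpublished manuscript}

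\begin{document}
\maketitle

\begin{abstract}\noindent
Let a compact Lie group $G$ act freely on a unital C$^*$-algebra $A$. Schwieger and Wagner showed that a spectral triple on $A^G$ lifts to $A$ if two families of commutators are uniformly bounded. We replace this hypothesis by a necessary and sufficient one, and we show that lifts need not exist. We then determine how far the Dirac operator $D$ must be dampened to obtain a lift. If the smooth algebra of the base is finitely generated, or $C^\infty(M)$, or a full Lipschitz algebra, then $\sgn(D)\log(1+|D|)$ lifts to every smooth principal bundle over it. The logarithm is optimal, and we find the optimal function for every rate of growth of the commutators.
\end{abstract}

\section{Introduction}

A Riemannian metric on the base of a compact principal bundle always lifts to the total space, since one can choose a connection. In noncommutative geometry the bundle becomes a free action of a compact Lie group $G$ on a unital C$^*$-algebra $A$, and the metric becomes a spectral triple $\DD=(B_0,H,D)$ on $B:=A^G$. Schwieger and Wagner \cite[Thm.~5.13 and Cor.~5.16]{SW} constructed a lift of $\DD$ under two kinds of assumptions. The first is that the factor system $(\gamma,\omega)$ of the action is smooth, which provides an algebra $A_0\subseteq A$ of smooth elements. The second is that
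\begin{equation}\label{eq:SW}
\sup_\tau\norm{[D,\gamma_\tau(b)]}<\infty
\qquad\text{and}\qquad
\sup_\tau\norm{[D,\omega(\tau_0,\tau)]}<\infty
\end{equation}
for all $b\in B_0$ and all $\tau_0$, where $\tau_0$ and $\tau$ are irreducible representations of $G$.

One would like to drop \eqref{eq:SW} altogether. We show that this is impossible, and we determine what is true instead.
\begin{enumerate}
\item \emph{Lifts need not exist.} A Dirac operator on a closed manifold $M$ has a lift to $C(M)\rtimes_\phi\Z$, on any Hilbert space and with any smooth algebra, only if the powers of $\phi$ are uniformly Lipschitz (Theorem~\ref{thm:no}).
\item \emph{An exact criterion.} The triple $\DD$ lifts to $A_0$ if and only if it is \emph{undistorted} in $A_0$, which is an inequality for one-forms. In that case the operator of \cite{SW} becomes a lift after adding a bounded potential on each isotypic component (Theorem~\ref{thm:criterion}).
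\item \emph{The logarithm lifts.} If $B_0$ is of finite type or of Banach type, then $\sgn(D)\log(1+|D|)$ lifts to every $A_0$, for every $G$, with no substitute for \eqref{eq:SW} (Theorem~\ref{thm:log}). This covers finitely generated algebras, $C^\infty(M)$, smooth quantum tori and full Lipschitz algebras.
\item \emph{The optimal rate.} If the horizontal commutators grow like $\rho$, then $f(D)$ lifts for a function $f$ comparable to $\inf_k(k+x/\rho(k))$. Growth $k^r$ gives $\sgn(D)|D|^{1/(1+r)}$ (Theorem~\ref{thm:rate}). This is optimal for every $\rho$, and so is the logarithm in 3 (Theorem~\ref{thm:sharp}).
\item \emph{No smoothness.} If $B_0$ lies in a $\sigma$-compact set, then some function of $D$ lifts, for an arbitrary free action (Theorem~\ref{thm:any}). This hypothesis cannot be omitted (Example~\ref{ex:sigma}).
\end{enumerate}
All lifts are ordinary spectral triples, with bounded untwisted commutators. Dampening changes the metric and the summability of the base, and we make no claims about summability or real structures.

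\subsection*{Survey of the field}

Spectral triples on crossed products by equicontinuous actions were built by Bellissard, Marcolli and Reihani \cite{BMR}, and further in \cite{HSWZ,Pat}. Gabriel and Grensing \cite{GG} treated generalized crossed products. \'Ca\'ci\'c and Mesland \cite{CM} developed the theory of connections for principal spectral triples. \'Ca\'ci\'c \cite{Cac} solved a lifting problem for $U(1)$-bundles that are equipped with a differential calculus and a connection, and found an obstruction for quantum $SU(2)$ in that framework.

The closest recent work is that of Wagner \cite{Wag}, who lifts spectral triples to saturated Fell bundles over countable discrete groups. His sufficient condition of spectral regularity is, for Abelian $G$, condition (d) of Theorem~\ref{thm:criterion} with all potentials equal to zero. He also shows, using the Chern numbers of powers of the Hopf bundle, that \eqref{eq:SW} is not necessary. His gradings by non-Abelian discrete groups lie outside our setting.

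Beyond equicontinuity, Fries, Goffeng and Masters \cite{FGM} obtain higher order spectral triples for parabolic diffeomorphisms. Latr\'emoli\`ere \cite{Lat} obtains linearly twisted metric spectral triples for all $\Z^d$-actions that preserve the Lipschitz algebra; Theorem~\ref{thm:log} gives untwisted triples for these actions, at the cost of a logarithm. Deeley, Goffeng and Lorenzo \cite{DGL} represent $K$-homology classes of crossed products by finitely summable cycles, without prescribing a triple on the base.

Logarithmic dampening is due to Goffeng, Mesland and Rennie \cite{GMR}, who used it to turn twisted and higher order triples into ordinary ones. Combined with \cite{FGM}, it is an earlier route to dampened lifts in the parabolic case. Building an unbounded operator as a sum of almost central bounded ones goes back to Baaj and Julg \cite{BJ}, and Theorem~\ref{thm:any} is in the spirit of the unbounded lifts of Kasparov products in \cite{MR}. The word ``undistorted'' is borrowed from geometric group theory.

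\subsection*{Organization of the article}

Section~\ref{sec:pre} fixes notation, and Section~\ref{sec:hor} reduces the lifting problem to its horizontal part. The criterion is proved in Section~\ref{sec:crit} and the dampening theorems in Section~\ref{sec:damp}. Sections~\ref{sec:classical} and~\ref{sec:crossed} treat classical bundles and crossed products; the latter contains the counterexamples and the optimality statements. Two auxiliary lemmas are proved in the appendix.

\section{Preliminaries and notation}\label{sec:pre}

Representations of C$^*$-algebras are unital unless stated otherwise. The letter $C$ denotes constants that may change from line to line.

\paragraph*{About commutators}
For a self-adjoint operator $T$ and a bounded operator $x$, let $\norm{[T,x]}\in[0,\infty]$ be the norm of the form $\langle T\xi,x\eta\rangle-\langle\xi,xT\eta\rangle$ on a core of $T$. It is finite if and only if $x$ preserves $\dom T$ and has bounded commutator with $T$, and it equals $\sup_{t\ne0}\norm{[e^{itT},x]}/|t|$ (see \cite[Prop.~3.2.55]{BR}). If $x$ is a matrix, then $T$ acts diagonally. For $c>0$ we have
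\begin{equation}\label{eq:arctan}
\norm{[\arctan(cT),x]}\le\min\{c\norm{[T,x]},\,4\norm x\}.
\end{equation}
The first bound follows from the formula $\arctan y=\int_0^1\bigl((ty+i)^{-1}+(ty-i)^{-1}\bigr)\frac{dt}{2t}$ and the estimate $\norm{[(tcT\pm i)^{-1},x]}\le tc\norm{[T,x]}$.

\paragraph*{About spectral triples}
A spectral triple $\DD=(B_0,H,D)$ on $B$ consists of a dense unital $*$-subalgebra $B_0$, a faithful representation of $B$ on $H$, and a self-adjoint operator $D$ with compact resolvent and $\norm{[D,b]}<\infty$ for $b\in B_0$. For a real function $f$ we put $f(\DD):=(B_0,H,f(D))$.

Following \cite[Def.~5.1]{SW}, a spectral triple $(A_1,H_A,D_A)$ on $A\supseteq B$ is a \emph{lift} of $\DD$ if $B_0\subseteq A_1$ and there is a $B$-linear isometry $t:H\to H_A$ with $tD\subseteq D_At$. We say that $\DD$ \emph{lifts to} an algebra $A_0$ if it has a lift with $A_0\subseteq A_1$. This property survives the replacement of $D$ by $\kappa D+X$, for $\kappa>0$ and bounded self-adjoint $X$, because we can use $\kappa D_A+tXt^*$.

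\paragraph*{About free actions}
Let $\alpha$ be an action of a compact Lie group $G$ on $A$, let $B=A^G$, and let $E=\int_G\alpha_g\,dg$. By \cite[Lem.~3.2]{SW17}, the action is free if and only if for each irreducible unitary matrix representation $\tau$ there is a rectangular matrix $s(\tau)$ over $A$ with
\begin{equation}\label{eq:s}
s(\tau)^*s(\tau)=1\qquad\text{and}\qquad\alpha_g(s(\tau))=s(\tau)\tau_g .
\end{equation}
We take $s(1)=1$. Let $\mathcal F_\tau$ be the family of elements $\sqrt{\dim\tau}\,(s(\bar\tau)_{ij})^*$. It lies in the isotypic component $A(\tau)$, and $G$ acts on it through scalar unitary matrices. By \eqref{eq:s}, the map $x\mapsto\sum_{e\in\mathcal F_\tau}eE(e^*x)$ equals $\dim\tau\int\overline{\tr\tau_g}\,\alpha_g\,dg$. Hence
\begin{equation}\label{eq:frame}
x=\sum_{e\in\mathcal F_\tau}eE(e^*x)\qquad\text{for }x\in A(\tau).
\end{equation}
We fix a faithful representation $\sigma$ of $G$ by real orthogonal $q\times q$ matrices. Every irreducible $\tau$ occurs in some $\sigma^{\otimes k}$, and $|\tau|=|\bar\tau|$ denotes the least such $k\ge0$.

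\begin{defn}
A \emph{smooth structure} over $B_0$ is a dense $G$-invariant unital $*$-subalgebra $A_0\subseteq A$ such that $A_0^G=B_0$, every orbit in $A_0$ spans a finite-dimensional space, and the matrices in \eqref{eq:s} can be chosen over $A_0$.
\end{defn}

These are the algebras produced by the smoothness assumption of \cite[Thm.~5.4]{SW}. Note that $E(A_0)=B_0$ and that $A_0$ is the algebraic sum of its isotypic components.

\paragraph*{About operator modules}
An \emph{operator $A$-bimodule} is an operator space $X$ that is a unital $A$-bimodule with $\norm{x\omega y}\le\norm x\norm\omega\norm y$ for all matrices $\omega$ over $X$ and $x,y$ over $A$. We need the following form of Wittstock's extension theorem \cite{Wit}.

\begin{lemma}\label{lem:witt}
Let $X$ be an operator $A$-bimodule, $Y\subseteq X$ a closed $B$-subbimodule, and $\Phi:Y\to\LL(H)$ a completely contractive $B$-bimodule map. Then there are a representation of $A$ on a Hilbert space $K$, an $A$-bimodule map $j:X\to\LL(K)$, and $B$-linear isometries $V_1,V_2:H\to K$ such that $\Phi(y)=V_1^*j(y)V_2$ for $y\in Y$.
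\end{lemma}

\paragraph*{About invariant tensors}
Let $\II_m\subseteq(\C^q)^{\otimes m}$ be the space of $G$-invariant tensors. The next lemma is a quantitative form of the finite generation of invariants. It is what allows us to treat non-Abelian groups in Theorem~\ref{thm:log}.

\begin{lemma}\label{lem:inv}
There are $r,C_0\ge1$ with the following property. For $m>r$, every $R\in\II_m$ with $\norm R\le1$ is a linear combination, with coefficients of total modulus at most $C_0$, of tensors obtained by permuting the legs of $R'\otimes R''$. Here $R'\in\II_{m-l}$ and $R''\in\II_l$ are unit vectors and $1\le l\le r$.
\end{lemma}

\section{Horizontal operators}\label{sec:hor}

From now on we fix a free action of $G$ on $A$ and a spectral triple $\DD=(B_0,H,D)$ on $B$. Except in Section~\ref{sec:any}, we also fix a smooth structure $A_0$ over $B_0$, and matrices $s(\tau)$ over $A_0$.

Let $\HH:=A\otimes_BH$, with inner product $\langle x\otimes\xi,y\otimes\eta\rangle=\langle\xi,E(x^*y)\eta\rangle$. It carries a faithful representation of $A$ and the unitary representation $u_g:=\alpha_g\otimes1$. We write $\HH(\tau)$ for the isotypic components and identify $\HH(1)$ with $H$. Let $Q_k$ be the projection onto the finite sum $\bigoplus_{|\tau|=k}\HH(\tau)$. Each $a\in A_0$ has \emph{finite propagation}: if its isotypic components satisfy $|\tau|\le m$, then $Q_laQ_k=0$ for $|l-k|>m$.

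By \eqref{eq:frame}, the map
\[
W_\tau:\HH(\tau)\to H^{\mathcal F_\tau},\qquad W_\tau(x\otimes\xi):=(E(e^*x)\xi)_{e\in\mathcal F_\tau},
\]
is an isometry, and $W_\tau W_\tau^*$ is a matrix over $B_0$. By \cite[Lem.~2.1]{SW}, the compression $D^0_\tau:=W_\tau^*DW_\tau$ is therefore self-adjoint with compact resolvent. Its domain is spanned by the vectors $x\otimes\xi$ with $x\in A_0\cap A(\tau)$ and $\xi\in\dom D$, and it commutes with $u$. The sum $D^0:=\bigoplus_\tau D^0_\tau$ is the horizontal lift of \cite{SW}. For $a\in A_0$, the block of $[D^0,a]$ from $\HH(\tau)$ to $\HH(\tau')$ is
\begin{equation}\label{eq:block}
W_{\tau'}^*[D,a_{\tau'\tau}]W_\tau,\qquad\text{where }a_{\tau'\tau}:=\bigl(E(e'^*ae)\bigr)_{e'\in\mathcal F_{\tau'},\,e\in\mathcal F_\tau}.
\end{equation}

\begin{defn}
A \emph{horizontal operator} is an operator $T=\bigoplus_\tau(D^0_\tau+\Theta_\tau)$, where each $\Theta_\tau$ is a bounded self-adjoint operator on $\HH(\tau)$ commuting with $u$, and $\Theta_1=0$.
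\end{defn}

No uniform bound on the potentials $\Theta_\tau$ is required. By \eqref{eq:block}, we have $\norm{[T,aQ_k]}<\infty$ for all $a\in A_0$ and all $k$. The vertical part is added as in \cite{SW}.

\begin{lemma}\label{lem:assemble}
Let $T=\bigoplus_\tau T_\tau$, where each $T_\tau$ is a self-adjoint operator on $\HH(\tau)$ with compact resolvent that commutes with $u$. If $\norm{[T,a]}<\infty$ for all $a\in A_0$, then $(B_0,H,T_1)$ is a spectral triple that lifts to $A_0$.
\end{lemma}

\begin{proof}
Let $X_1,\dots,X_p$ be an orthonormal basis of the Lie algebra for an invariant inner product. Let $\Gamma_0,\dots,\Gamma_p$ be anticommuting self-adjoint unitaries on a finite-dimensional space $\mathcal S$, with a unit vector $\chi$ fixed by $\Gamma_0$. On $\HH(\tau)\otimes\mathcal S$ consider the bounded operator $D^v_\tau:=i\sum_j\dd u(X_j)\otimes\Gamma_j$, and put
\[
D_A:=\bigoplus_\tau\,(T_\tau\otimes\Gamma_0+D^v_\tau).
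\]
Each block is self-adjoint with compact resolvent. Its two summands anticommute, so its square is at least $(D^v_\tau)^2$. If $\kappa_\tau$ is the Casimir eigenvalue, then $\norm{\dd\tau(X_j)}\le\sqrt{\kappa_\tau}$, and hence $(D_\tau^v)^2\ge\kappa_\tau-C\sqrt{\kappa_\tau}$. Only finitely many $\kappa_\tau$ lie below any given bound, so $D_A$ has compact resolvent.

For $a\in A_0$, the commutator $[D_A,a]=[T,a]\otimes\Gamma_0+i\sum_j\dd\alpha(X_j)(a)\otimes\Gamma_j$ is bounded. Since $D^v_1=0$, the isometry $t\xi:=\xi\otimes\chi$ intertwines $T_1$ and $D_A$.
\end{proof}

\section{Lifting spectral triples: the criterion}\label{sec:crit}

Let $\Omega^1A_0$ be the kernel of the multiplication map $A_0\otimes A_0\to A_0$, and put $\dd a:=1\otimes a-a\otimes1$. On the subspace $\Omega^1B_0$ there is a $B_0$-bimodule map $\omega\mapsto\omega_D\in\LL(H)$ with $(\dd b)_D=[D,b]$. We apply it to matrices entrywise.

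\begin{defn}
The triple $\DD$ is \emph{undistorted} in $A_0$ if there is a set $S$ generating the algebra $A_0$ such that
\[
\norm{\omega_D}\le\norm x\norm y
\]
whenever a matrix $\omega$ over $\Omega^1B_0$ is written as
\begin{equation}\label{eq:fact}
\omega=x\,\diag(\dd a_1,\dots,\dd a_m)\,y
\end{equation}
with $a_1,\dots,a_m\in S$ and matrices $x,y$ over $A_0$.
\end{defn}

This condition involves only the inclusion $B_0\subseteq A_0$, the C$^*$-norm and the commutators on the base. It mentions neither the group nor a representation of $A$.

\begin{theorem}\label{thm:criterion}
The following statements are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $\DD$ lifts to $A_0$.
\item $\DD$ is undistorted in $A_0$.
\item There are a representation $\pi$ of $A$ on a Hilbert space $K$, a derivation $\delta_0:A_0\to\LL(K)$, and $B$-linear isometries $V_1,V_2:H\to K$ such that $V_1^*\delta_0(b)V_2=[D,b]$ for $b\in B_0$.
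\item Some horizontal operator has bounded commutators with $A_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). The set $S:=\{a\in A_0:\norm{[D_A,a]}\le1\}$ spans $A_0$. For $\omega$ as in \eqref{eq:fact}, we have $\omega_D=t^*x\diag([D_A,a_1],\dots,[D_A,a_m])yt$. This has norm at most $\norm x\norm y$.

(b)$\Rightarrow$(c). Since $S$ generates $A_0$, every matrix $\omega$ over $\Omega^1A_0$ has a factorization \eqref{eq:fact}. Let $\norm\omega_S$ be the infimum of $\norm x\norm y$ over these factorizations. Rescaling so that $\norm x=\norm y$, and concatenating or taking direct sums, we obtain
\[
\norm{\omega+\omega'}_S\le\norm\omega_S+\norm{\omega'}_S
\qquad\text{and}\qquad
\norm{\omega\oplus\omega'}_S\le\max\{\norm\omega_S,\norm{\omega'}_S\}.
\]
Moreover $\norm{x\omega y}_S\le\norm x\norm\omega_S\norm y$. These inequalities include Ruan's axioms \cite{BLM}, so the Hausdorff completion $X$ of $\Omega^1A_0$ is an operator $A$-bimodule. Let $Y$ be the closure of the image of $\Omega^1B_0$. By (b), the map $\omega\mapsto\omega_D$ induces a completely contractive $B$-bimodule map on $Y$. Apply Lemma~\ref{lem:witt} and put $\delta_0(a):=j(\dd a)$.

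(c)$\Rightarrow$(d). We first move the derivation to $\HH$ and make it equivariant. Define
\[
\tilde V_i:\HH\to L^2(G,K),\qquad\tilde V_i(x\otimes\xi)(g):=\pi(\alpha_g(x))V_i\xi\qquad(i=1,2).
\]
These maps are isometries, because $V_i^*\pi(E(x^*y))V_i=E(x^*y)$. They intertwine $u$ with right translation, and they intertwine $a\in A$ with multiplication by $g\mapsto\pi(\alpha_g(a))$.

For $a\in A_0$, let $\tilde\delta(a)$ be multiplication by $g\mapsto\delta_0(\alpha_g(a))$. This function is norm continuous, since the orbit of $a$ spans a finite-dimensional space. Then $\delta_1(a):=\tilde V_1^*\tilde\delta(a)\tilde V_2$ is a derivation $A_0\to\LL(\HH)$, and so is $\delta(a):=\frac12(\delta_1(a)-\delta_1(a^*)^*)$. We have
\[
\delta(a^*)=-\delta(a)^*\qquad\text{and}\qquad u_g\delta(a)u_g^*=\delta(\alpha_g(a)).
\]
For $b\in B_0$, the compression of $\delta(b)$ to $H$ is $[D,b]$. Averaging over $G$ gives
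\begin{equation}\label{eq:comp}
\langle\eta,\delta(a)\xi\rangle=\langle\eta,[D,E(a)]\xi\rangle\qquad(a\in A_0,\ \xi,\eta\in H).
\end{equation}

On the dense space $\mathcal D$ spanned by the vectors $x\otimes\xi$ with $x\in A_0$ and $\xi\in\dom D$, put
\[
T(x\otimes\xi):=\delta(x)\xi+x\otimes D\xi .
\]
For two such vectors, \eqref{eq:comp} yields
\[
\langle y\otimes\eta,T(x\otimes\xi)\rangle-\langle T(y\otimes\eta),x\otimes\xi\rangle
=\langle\eta,\delta(y^*x)\xi\rangle-\langle\eta,[D,E(y^*x)]\xi\rangle=0 .
\]
Since $\mathcal D$ is dense, this shows that $T$ is well defined and symmetric. It commutes with $u$, and $[T,a]=\delta(a)$ on $\mathcal D$.

The space $\mathcal D$ is the algebraic sum of the domains of the $D_\tau^0$. For $\zeta\in\dom D^0_\tau$ we have $\zeta=\sum_ee\otimes(W_\tau\zeta)_e$, and hence
\[
T\zeta=D^0_\tau\zeta+\Theta_\tau\zeta,\qquad\text{where }\Theta_\tau\zeta:=\sum_{e\in\mathcal F_\tau}\delta(e)(W_\tau\zeta)_e .
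\]
The operator $\Theta_\tau$ is bounded. It is symmetric and commutes with $u$, because $T$ and $D_\tau^0$ have these properties. Also $\Theta_1=0$. So the closure of $T$ is a horizontal operator as required.

(d)$\Rightarrow$(a). This is Lemma~\ref{lem:assemble}.
\end{proof}

By \cite[Thm.~5.9]{SW}, the bounds \eqref{eq:SW} imply (d) for $T=D^0$. In the other direction, the Leibniz rule gives a simple necessary condition. If $\DD$ lifts to $A_0$ and $F\subseteq A_0$ is a finite set of contractions, then
\begin{equation}\label{eq:word}
\norm{[D,a_1\cdots a_m]}\le C_F\,m\qquad\text{whenever }a_1,\dots,a_m\in F\text{ and }a_1\cdots a_m\in B_0 .
\end{equation}

\begin{example}
Let $A_0$ be the group ring of the Heisenberg group, generated by unitaries $v,w$ and a central unitary $z$ with $vw=zwv$. Let $\T^2$ rescale $v$ and $w$, so that $B=C(\T)$, and let $Dz^m=mz^m$. Since $v^Nw^Nv^{-N}w^{-N}=z^{N^2}$, inequality \eqref{eq:word} fails. So $\DD$ does not lift to $A_0$, although $B$ is central.
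\end{example}

\section{Lifting dampened spectral triples}\label{sec:damp}

\subsection{The dampening construction}

We write the dampening function as a sum of bounded functions, and discard the first $k$ of them on $Q_k\HH$. For a summable sequence of positive numbers $(c_j)_{j\ge0}$, put
\begin{equation}\label{eq:f}
f_k(x):=\sum_{j\ge k}\arctan(c_jx)\qquad\text{and}\qquad f:=f_0 .
\end{equation}
These functions are odd, increasing and unbounded, and $|f_k-f_l|\le2|k-l|$.

\begin{lemma}\label{lem:damp}
Let $T$ be a horizontal operator. Suppose that for each $a\in A_0$ there is an $m$ such that
\[
\sup_k\sum_{j\ge k+m}\norm{[\arctan(c_jT),aQ_k]}<\infty .
\]
Then $f(\DD)$ is a spectral triple that lifts to $A_0$.
\end{lemma}

\begin{proof}
Let $T'$ be the operator that acts as $f_k(T)$ on $Q_k\HH$. Its blocks have compact resolvent and commute with $u$, and $T'_1=f(D)$. Fix $a\in A_0$, and enlarge $m$ so that it bounds the propagation of $a$. For $|l-k|\le m$, the following identity holds between forms on the span of the eigenvectors of the blocks of $T$:
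\[
Q_l[T',a]Q_k=Q_l\Bigl((f_l-f_{k+m})(T)\,a-a\,(f_k-f_{k+m})(T)+[f_{k+m}(T),aQ_k]\Bigr)Q_k .
\]
The first two terms together have norm at most $6m\norm a$. The third is bounded uniformly in $k$ by hypothesis. So $[T',a]$ is a band matrix with uniformly bounded entries, and hence it is bounded. Lemma~\ref{lem:assemble} completes the proof.
\end{proof}

\subsection{Prescribed growth}

Let $\rho:\N_0\to[1,\infty)$ be nondecreasing and unbounded, and put
\[
\rho^\flat(x):=\inf_{k\in\N_0}\Bigl(k+\frac x{\rho(k)}\Bigr)\qquad(x\ge0).
\]
A horizontal operator $T$ has \emph{growth $\rho$} if for each $a\in A_0$ there are $C$ and $m$ such that $\norm{[T,aQ_k]}\le C\rho(k+m)$ for all $k$.

\begin{theorem}\label{thm:rate}
Suppose that some horizontal operator has growth $\rho$.
\begin{enumerate}
\item There is an odd increasing function $f$ with $\frac38\rho^\flat\le f\le2\rho^\flat$ on $[0,\infty)$ such that $f(\DD)$ lifts to $A_0$.
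\item If $\rho(k)=(1+k)^r$ with $r>0$, then $\bigl(B_0,H,\sgn(D)|D|^{1/(1+r)}\bigr)$ lifts to $A_0$.
\item If $\rho(k)=\nu^k$ with $\nu>1$, then $\bigl(B_0,H,\sgn(D)\log(1+|D|)\bigr)$ lifts to $A_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{eq:arctan}, Lemma~\ref{lem:damp} applies to every sequence with $\sum_{j\ge k}c_j\le C/\rho(k)$.

1. Put $\Delta_i:=1/\rho(i)-1/\rho(i+1)$ and $c_j:=\sum_{i\ge j}\Delta_i/(i+1)$. The $c_j$ are positive and nonincreasing, and $\sum_{j\ge k}c_j=\sum_{i\ge k}\Delta_i\frac{i-k+1}{i+1}$. The fraction is at most $1$, and it is at least $\frac12$ for $i\ge2k$. Hence
\[
\frac1{2\rho(2k)}\le\sum_{j\ge k}c_j\le\frac1{\rho(k)} .
\]
The upper bound gives $f(x)\le2k+x/\rho(k)$ for every $k$. Now let $k$ be the number of $j$ with $c_jx\ge1$. Since $\arctan y\ge\frac34\min\{1,y\}$ for $y\geq0$, we get
\[
f(x)\ge\frac34\Bigl(k+\frac x{2\rho(2k)}\Bigr)\ge\frac38\rho^\flat(x).
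\]

2. Take $c_j=(1+j)^{-1-r}$. By monotonicity of the integrand, $f(x)$ differs by at most $2$ from $\int_0^\infty\arctan(xt^{-1-r})\,dt$. This integral is a positive multiple of $\sgn(x)|x|^{1/(1+r)}$. Rescaling and bounded perturbations preserve the existence of a lift.

3. Take $c_j=\nu^{-j}$. For $x\geq0$, the terms of \eqref{eq:f} with $\nu^j\le x$ equal $\frac\pi2+O(\nu^j/x)$, and the others are $O(x/\nu^j)$. So $f(x)$ is a positive multiple of $\sgn(x)\log(1+|x|)$, up to a bounded function.
\end{proof}

\subsection{The logarithm}

We now show that for the usual smooth algebras the growth is always at most exponential.

\begin{defn}
The algebra $B_0$ is of \emph{Banach type} if it is complete in some norm that dominates the C$^*$-norm. It is of \emph{finite type} if there is a finite set $S\subseteq B_0$ such that
\[
L(b):=\sup\norm{[X,\pi(b)]}<\infty\qquad\text{for all }b\in B_0 .
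\]
The supremum runs over all, possibly nonunital, representations $\pi$ of $B$ and all bounded operators $X$ with $\norm{[X,\pi(b')]}\le1$ for $b'\in S$.
\end{defn}

The full Lipschitz algebra $\{b\in B:\norm{[D,b]}<\infty\}$ is of Banach type. Finitely generated algebras are of finite type, by the Leibniz rule. So are smooth quantum tori: let $S$ consist of $1$, the generators and their adjoints, and expand in Fourier series. The same argument applies to $C^\infty(M)$ for a closed manifold $M$, after embedding $M$ in a torus.

\begin{theorem}\label{thm:log}
Let $B_0$ be of Banach type or of finite type, and let $A_0$ be any smooth structure over $B_0$. Then $\bigl(B_0,H,\sgn(D)\log(1+|D|)\bigr)$ lifts to $A_0$.
\end{theorem}

The proof needs some notation. Taking direct sums in \eqref{eq:s}, we obtain an $n\times q$ matrix $s$ over $A_0$ with $s^*s=1$ and $\alpha_g(s)=s\sigma_g$. A \emph{word} is a product $w$ of entries of $s$, and $|w|$ is the number of factors. For matrices over $A$, let $x\odot y$ be the Kronecker product, with entries $x_{ij}y_{kl}$. Thus $x\odot y=(x\odot1)(1\odot y)$. The matrix $s_k:=s\odot\dots\odot s$ with $k$ factors is an isometry, and $\alpha_g(s_k)=s_k\sigma_g^{\otimes k}$.

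For a matrix $z$ over $B_0$, put $\gamma^k(z):=(s_k\odot1)(1\odot z)(s_k\odot1)^*$. This is a matrix over $B_0$ of norm at most $\norm z$. For every matrix $y$ over $A$ of suitable size,
\begin{equation}\label{eq:move}
s_k\odot(zy)=\gamma^k(z)\,(s_k\odot y).
\end{equation}
In the next three lemmas, $B_0$ is of Banach type or of finite type.

\begin{lemma}\label{lem:gamma}
There is a $\lambda\ge1$ such that $\norm{[D,\gamma^k(z)]}\le C_z\lambda^k$ for every matrix $z$ over $B_0$ and all $k$.
\end{lemma}

\begin{proof}
It suffices to treat a single element $b\in B_0$. Put $\gamma_{ij}(b):=\gamma^1(b)_{ij}$. The $n^{2k}$ entries of $\gamma^k(b)$ are the elements $\gamma_{i_1j_1}\circ\dots\circ\gamma_{i_kj_k}(b)$. So it is enough to find a seminorm on $B_0$ for which $[D,\cdot\,]$ and all $\gamma_{ij}$ are bounded. For Banach type, the given norm will do, by the closed graph theorem.

For finite type we use $L$. By homogeneity, for all $\pi$ and $X$,
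\begin{equation}\label{eq:L}
\norm{[X,\pi(b)]}\le L(b)\max_{b'\in S}\norm{[X,\pi(b')]} .
\end{equation}
Taking $X=e^{itD}$ shows that $\norm{[D,b]}\le CL(b)$. Applying \eqref{eq:L} to the representation $\pi\circ\gamma^1$ and the operator $X\otimes1$ shows that $L(\gamma_{ij}(b))\le L(b)\max_{b'\in S}\sum_{i',j'}L(\gamma_{i'j'}(b'))$.
\end{proof}

For $R\in\II_m$, the column $s_mR$ is $G$-invariant, so its entries lie in $B_0$. Its norm is $\norm R$.

\begin{lemma}\label{lem:M}
The numbers $M_m:=\max\{\norm{[D,s_jR]}:j\le m,\ R\in\II_j,\ \norm R\le1\}$ grow at most exponentially.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the flip on $\C^q\otimes\C^q$. Then $\varepsilon:=s_2\Sigma s_2^*$ is a contractive matrix over $B_0$ with $s_2\Sigma=\varepsilon s_2$. If $\Sigma_j$ exchanges the legs $j+1$ and $j+2$ of $(\C^q)^{\otimes m}$, then \eqref{eq:move} gives
\[
s_m\Sigma_j=(\gamma^j(\varepsilon)\odot1)\,s_m .
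\]
A permutation $\Pi$ of the legs is a product of at most $m^2$ such flips. By Lemma~\ref{lem:gamma}, it follows that $s_m\Pi=Zs_m$ for a contractive matrix $Z$ over $B_0$ with $\norm{[D,Z]}\le Cm^2\lambda^m$.

For $R',R''$ as in Lemma~\ref{lem:inv} we have $s_m(R'\otimes R'')=(s_{m-l}R')\odot(s_lR'')$. The Leibniz rule now gives
\[
\norm{[D,s_m\Pi(R'\otimes R'')]}\le Cm^2\lambda^m+2M_{m-1}.
\]
By Lemma~\ref{lem:inv}, we obtain $M_m\le C_0(Cm^2\lambda^m+2M_{m-1})$ for $m>r$, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:words}
There is a $\mu\geq1$ such that $\norm{[D,E(waw'^*)]}\le C_a\,\mu^{|w|+|w'|}$ for all $a\in A_0$ and all words $w,w'$.
\end{lemma}

\begin{proof}
Let $\bar s$ be the matrix with entries $(s_{ij})^*$. Since $\sigma$ is real, $\alpha_g(\bar s)=\bar s\sigma_g$. In \eqref{eq:s} we may take
\begin{equation}\label{eq:choice}
s(\tau)=s_{|\tau|}\iota_\tau ,
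\end{equation}
where $\iota_\tau$ is an isometric intertwiner from $\tau$ into $\sigma^{\otimes|\tau|}$. Taking adjoints in \eqref{eq:frame} then shows that $A_0$ is spanned by products of an element $b\in B_0$ and a word. Since $1=\sum_i(s_{i1})^*s_{i1}$, we may assume that $a=bw''$, where $w''$ is a nonempty product of entries of $s$ and $\bar s$.

Now $waw'^*$ is an entry of $y_1\odot\dots\odot y_m$, where $m=|w|+|w'|+|w''|$. Each $y_j$ is $s$ or $\bar s$, except for one, which is $bs$ or $b\bar s$. We have $y_j=z_js$, where $z_j:=y_js^*$ is invariant and hence a matrix over $B_0$. By \eqref{eq:move} and induction,
\[
y_1\odot\dots\odot y_m=Zs_m,\qquad\text{where }Z:=(z_1\odot1)(\gamma^1(z_2)\odot1)\cdots\gamma^{m-1}(z_m).
\]
With $\kappa:=\max\{1,\norm{\bar s}\}$, Lemma~\ref{lem:gamma} gives $\norm Z\le C_b\kappa^m$ and $\norm{[D,Z]}\le C_b\,m\kappa^m\lambda^m$.

Finally, $E(Zs_m)=Zs_mP$, where $P$ is the projection onto $\II_m$. So $E(waw'^*)$ is an entry of $Zs_mR$ for some $R\in\II_m$ with $\norm R\le1$. Its commutator with $D$ has norm at most $C_b\kappa^m(m\lambda^m+M_m)$, and Lemma~\ref{lem:M} applies.
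\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
Define $D^0$ using \eqref{eq:choice}. There are at most $q^k$ irreducible $\tau$ with $|\tau|=k$. For each of them, $\mathcal F_\tau$ has at most $(nq)^k$ members. Each member is a combination of at most $q^k$ adjoints of words of length $k$, with coefficients of modulus at most $q^{k/2}$.

Estimate the matrices in \eqref{eq:block} entry by entry, using Lemma~\ref{lem:words} and the finite propagation of $a$. This gives $\norm{[D^0,aQ_k]}\le C_a\nu^k$ with $\nu>1$ independent of $a$. Now apply part 3 of Theorem~\ref{thm:rate}.
\end{proof}

\subsection{Actions without smoothness}\label{sec:any}

Here we assume no compatibility between the action and $B_0$. The hypothesis of the next theorem holds if $B_0$ is countably generated. It also holds if the set $\{b\in B_0:\norm b+\norm{[D,b]}\le1\}$ is precompact, as it is for every metric spectral triple.

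\begin{theorem}\label{thm:any}
Suppose that $B_0$ is contained in a countable union of norm compact sets. Then, for any free action with fixed point algebra $B$, there is an odd increasing unbounded function $f$ such that $f(\DD)$ has a lift.
\end{theorem}

\begin{proof}
We use the following consequence of \eqref{eq:arctan} twice. As $c\to0$, the norm $\norm{[\arctan(cT),x]}$ tends to $0$ uniformly on compact subsets of the norm closure of $\{x:\norm{[T,x]}<\infty\}$.

Choose any matrices as in \eqref{eq:s}, and let $A_0$ be the $*$-algebra generated by their entries and $B_0$. It is dense by \eqref{eq:frame}, and it is a smooth structure over $B_1:=A_0^G\supseteq B_0$. It is contained in the union of an increasing sequence of compact sets $K_j\subseteq A$.

Choose a summable positive sequence $(c'_j)$ with $\norm{[\arctan(c'_jD),E(x)]}\le2^{-j}$ for $x\in K_j$. If $h$ is the associated function \eqref{eq:f}, then $(B_1,H,h(D))$ is a spectral triple.

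Let $T$ be a horizontal operator for this triple. For $x\in A$, the operator $xQ_k$ is a norm limit of operators $aQ_k$ with $a\in A_0$. So we can choose a summable positive sequence $(c_j)$ with $\norm{[\arctan(c_jT),xQ_k]}\le2^{-j}$ for $x\in K_j$ and $k\le j$. For $a\in A_0\cap K_m$, the sums in Lemma~\ref{lem:damp} are then at most $2$. If $h'$ is the function associated with $(c_j)$, then $f:=h'\circ h$ has the required property.
\end{proof}

\section{Example: Classical principal bundles}\label{sec:classical}

Let $P\to M$ be a smooth principal $G$-bundle over a closed manifold. Let $A_0\subseteq C(P)$ consist of the smooth functions whose orbits span finite-dimensional spaces. For the Hopf fibration, the bounds \eqref{eq:SW} fail by the Chern number argument of \cite{Wag}. For Dirac operators a lift nevertheless exists by classical geometry. The criterion shows that no property of $D$ is needed.

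\begin{theorem}
Every spectral triple $(C^\infty(M),H,D)$ lifts to $A_0$.
\end{theorem}

\begin{proof}
Choose finitely many smooth real functions $\chi_i$ with $\sum_i\chi_i^2=1$, and smooth sections $\varsigma_i$ of $P$ defined near their supports. Let $p_i$ be the projection onto $K_i:=\overline{\chi_iH}$; it commutes with $C(M)$. For $a\in C(P)$, let $a_i$ be a function on $M$ that agrees with $a\circ\varsigma_i$ on the support of $\chi_i$, chosen smooth if $a$ is smooth. On $K:=\bigoplus_iK_i$ put
\[
\pi(a):=\bigoplus_ia_ip_i\qquad\text{and, for }a\in A_0,\qquad\delta_0(a):=\bigoplus_ip_i[D,a_i]p_i .
\]
If $h\chi_i=0$, then $hp_i=0$, and for smooth $h$ also $\chi_i[D,h]\chi_i=0$. So $\pi$ and $\delta_0$ are well defined, and they are a representation and a derivation.

The isometry $V\xi:=(\chi_i\xi)_i$ is $C(M)$-linear. It satisfies $V^*\delta_0(b)V=[D',b]$, where $D':=\sum_i\chi_iD\chi_i=D+\sum_i\chi_i[D,\chi_i]$. By Theorem~\ref{thm:criterion}, the bounded perturbation $D'$ of $D$ lifts, and therefore so does $D$.
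\end{proof}

\section{Example: Crossed products}\label{sec:crossed}

Let $A=B\rtimes_\beta\Z$, with implementing unitary $v$ and the dual action of $\T$. This action is free, with the powers of $v$ as the matrices \eqref{eq:s}. If $\beta(B_0)=B_0$, then the algebraic crossed product $A_0$ is a smooth structure. We take for $\sigma$ the rotation representation. Then $D^0$ acts diagonally on $\HH=\ell^2(\Z,H)$ and commutes with $v$, and
\begin{equation}\label{eq:cross}
\norm{[D^0,bQ_k]}=\max_\pm\norm{[D,\beta^{\pm k}(b)]}\qquad(b\in B_0).
\end{equation}

\subsection{Nonexistence of lifts}

In this subsection the smooth algebra of the lift is arbitrary. In particular, it need not contain $v$. For any lift of $\DD$, the unitaries $U_\theta:=e^{i\theta D_A}$ satisfy $U_\theta t=te^{i\theta D}$, and by density
\begin{equation}\label{eq:cont}
\lim_{\theta\to0}\norm{[U_\theta,a]}=0\qquad\text{for every }a\in A .
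\end{equation}

\begin{theorem}\label{thm:no}
Let $D$ be a Dirac-type operator on a closed Riemannian manifold $M$, let $B_0=C^\infty(M)$, and let $\beta(h)=h\circ\phi$ for a diffeomorphism $\phi$. Then $\DD$ has a lift to $C(M)\rtimes_\beta\Z$ if and only if $\sup_{k\in\Z}\norm{\dd\phi^k}_\infty<\infty$.
\end{theorem}

\begin{proof}
Sufficiency is due to \cite{BMR}; it also follows from \eqref{eq:cross} and Theorem~\ref{thm:criterion}.

Suppose that a lift exists. Fix a real $h\in C^\infty(M)$ and $k\in\Z$, and put $\ell:=\norm{[D_A,h]}$ and $h_k:=h\circ\phi^k$. For $\lambda,\theta>0$, Duhamel's formula gives
\[
\norm{[U_\theta,e^{i\lambda h/\theta}]}\le\frac\lambda\theta\norm{[U_\theta,h]}\le\lambda\ell .
\]
Conjugate the exponential by $v^k$ and restrict to $tH$. This yields
\[
\norm{e^{-i\lambda h_k/\theta}e^{i\theta D}e^{i\lambda h_k/\theta}-e^{i\theta D}}\le\lambda\ell+2\norm{[U_\theta,v^k]} .
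\]
The self-adjoint operator $X:=i[D,h_k]$ commutes with $h_k$. So the first operator on the left equals $e^{i(\theta D+\lambda X)}$.

As $\theta\to0$, we have $\theta D+\lambda X\to\lambda X$ pointwise on $\dom D$, and hence in the strong resolvent sense. By \eqref{eq:cont}, it follows that $\norm{e^{i\lambda X}-1}\le\lambda\ell$. Dividing by $\lambda$ and letting $\lambda\to0$ gives $\norm{\dd h_k}_\infty=\norm X\le\ell$ for every $k$. Now let $h$ run through the coordinates of an embedding of $M$ in Euclidean space.
\end{proof}

\begin{example}\label{ex:sigma}
The hypothesis of Theorem~\ref{thm:any} cannot be omitted, even for $G=\Z/2$. Let $B=C(\T)\oplus C(\T)$, and let $A=B\rtimes\Z/2$, where $v$ exchanges the summands. Represent the first summand on $L^2(\T)$, with $Dz^m=mz^m$. Represent the second on $\ell^2(\N)$ by evaluation at a dense sequence, with $D$ the number operator. Then $B_0=C^\infty(\T)\oplus C(\T)$ defines a spectral triple.

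Suppose that $f(\DD)$ has a lift, with $f$ odd, increasing and unbounded. By the closed graph theorem, $\norm{[D_A,0\oplus z^N]}\le C$ for all $N$. Conjugating by $v$ and testing on the constant function in $L^2(\T)$, we get
\[
|e^{i\theta f(N)}-1|\le C\theta+2\norm{[U_\theta,v]}\qquad(\theta>0).
\]
For $\theta=\pi/f(N)$ and $N\to\infty$, this contradicts \eqref{eq:cont}.
\end{example}

\subsection{Optimality of the rates}

\begin{theorem}\label{thm:sharp}
For every nondecreasing unbounded $\rho:\N_0\to[1,\infty)$, there are a spectral triple $\DD$ and an automorphism $\beta$ with $\beta(B_0)=B_0$ that have the following properties.
\begin{enumerate}
\item The operator $D^0$ has growth $\rho$.
\item If $f$ is odd and nondecreasing and $f(\DD)$ lifts to $A_0$, then $f\le C(1+\rho^\flat)$ on $[0,\infty)$.
\end{enumerate}
If $\rho(k)=\max\{|\Phi^je_i|:|j|\le k,\ 1\le i\le p\}$ for a matrix $\Phi\in GL_p(\Z)$ of infinite order, then one can take the flat Dirac operator on $\T^p$, the trigonometric polynomials as $B_0$, and $\beta(z^m)=z^{\Phi m}$.
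\end{theorem}

\begin{proof}
For property 2 it suffices to prove that
\begin{equation}\label{eq:sharp}
f((N-1)\rho(k))\le C(k+N)\qquad(k\ge0,\ N\ge1).
\end{equation}
Indeed, the choice $N=\lceil x/\rho(k)\rceil+1$ then gives $f(x)\le C(k+x/\rho(k)+2)$ for every $k$. If $f(\DD)$ lifts to $A_0$ and $w\in B_0$ is unitary, then \eqref{eq:word} applied to $v^jw^Nv^{-j}$ gives
\begin{equation}\label{eq:test}
\norm{[f(D),\beta^j(w^N)]}\le C(|j|+N).
\end{equation}

On the torus we have $\norm{[D,z^m]}=|m|$, so property 1 follows from \eqref{eq:cross}. Testing on a constant spinor shows that $\norm{[f(D),z^m]}\ge f(|m|)$. So \eqref{eq:test} with $w=z^{e_i}$ gives $f(N|\Phi^je_i|)\le C(|j|+N)$, which implies \eqref{eq:sharp}.

For general $\rho$, let $B$ be the unitization of $c_0(\Z,C(\T))$, and let $\beta$ be the shift. Let $B_0$ be spanned by $1$ and the finitely supported sequences of trigonometric polynomials. On $H=\bigoplus_{j\in\Z}L^2(\T)$, let $D$ act on the $j$-th summand by $Dz^m=\rho(|j|)(m+\frac12)z^m$. This is a spectral triple, because $\rho$ is unbounded. Property 1 again follows from \eqref{eq:cross}.

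Let $w$ equal $z$ in position $0$ and $1$ elsewhere. Testing on $z^{-1}$ in the summand where $\beta^k(w)=z$, we find
\[
\norm{[f(D),\beta^k(w^N)]}\ge f\bigl((N-\tfrac12)\rho(k)\bigr).
\]
Together with \eqref{eq:test}, this proves \eqref{eq:sharp}.
\end{proof}

If $\Phi$ is unipotent and its largest Jordan block has size $r+1\ge2$, then $\rho(k)$ is comparable to $(1+k)^r$. By Theorems~\ref{thm:rate} and~\ref{thm:sharp}, the operator $\sgn(D)|D|^\vartheta$ with $\vartheta>0$ then lifts to $A_0$ if and only if $\vartheta\le1/(1+r)$. If $\Phi$ is hyperbolic, then $\rho^\flat(x)$ is comparable to $\log x$ for large $x$. So the logarithm in Theorem~\ref{thm:log} cannot be improved, even for $G=\T$ and finitely generated $B_0$. The case of superexponential $\rho$ shows that Theorem~\ref{thm:log} needs some hypothesis on $B_0$.

\appendix

\section{Complementary proofs}

\begin{proof}[Proof of Lemma~\ref{lem:witt}]
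The argument is the standard one, see \cite[Sec.~3.6]{BLM}. By the representation theorem of Christensen, Effros and Sinclair \cite{CES}, \cite[Thm.~3.3.1]{BLM}, we may assume that $X$ and $A$ lie in some $\LL(K_0)$, with the module actions given by operator multiplication. On the operator system of matrices with $b_1,b_2\in B$ and $y_1,y_2\in Y$ as below, define
\[
\Psi\begin{pmatrix}b_1&y_1\\y_2^*&b_2\end{pmatrix}:=\begin{pmatrix}b_1&\Phi(y_1)\\\Phi(y_2)^*&b_2\end{pmatrix}\in\LL(H\oplus H).
\]
At every matrix level, a self-adjoint element of this form is positive if and only if $b_1,b_2\ge0$ and $\norm{(b_1+\epsilon)^{-1/2}y_1(b_2+\epsilon)^{-1/2}}\le1$ for all $\epsilon>0$. Since $\Phi$ is a completely contractive bimodule map, $\Psi$ is unital and completely positive.

By the theorems of Arveson and Stinespring, $\Psi=U^*(\mathrm{id}_{M_2}\otimes\pi)(\cdot)U$ for a representation $\pi$ of $\LL(K_0)$ on some $K$ and an isometry $U:H\oplus H\to K\oplus K$. Since $\Psi$ is multiplicative on $B\oplus B$, the isometry $U$ is $(B\oplus B)$-linear. Hence $U=V_1\oplus V_2$, and we take $j:=\pi|_X$.
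\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:inv}]
We use two published results.
\begin{itemize}
\item St\o rmer's de Finetti theorem \cite{Sto}: a permutation invariant state on $M_q(\C)^{\otimes\infty}$ is an average of product states $\varrho^{\otimes\infty}$, where $\varrho$ runs through density matrices.
\item The Kempf--Ness theorem \cite{KN}: let $\xi\ne0$ be a vector in a finite-dimensional unitary representation of $G$ with $\langle\xi,X\xi\rangle=0$ for all $X$ in the Lie algebra. Then the complexified orbit of $\xi$ is closed, so some homogeneous invariant polynomial of positive degree is nonzero at $\xi$. See \cite{FW} for a quantitative version.
\end{itemize}

For $J\subseteq\{1,\dots,m\}$, let $P_J$ be the projection on $(\C^q)^{\otimes m}$ obtained by averaging the action of $G$ on the legs in $J$. It preserves $\II_m$. Put
\[
\Lambda_{m,r}:=\sum_{l=1}^r\binom ml^{-1}\sum_{|J|=l}P_J .
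\]
We claim that there is an $r$ such that $\Lambda_{m,r}\ge1/r$ on $\II_m$ for all $m>r$.

Otherwise, for each $r$ there are $m_r>r$ and a unit vector $R_r\in\II_{m_r}$ with $\langle R_r,\Lambda_{m_r,r}R_r\rangle<1/r$. Let $\varphi_r$ be the vector state of $R_r$, averaged over all permutations of the legs. Write $P_l:=P_{\{1,\dots,l\}}$. Then $\varphi_r(P_l)<1/r$ for $1\le l\le r$.

Let $Y=i\,\dd\sigma(X)$ with $X$ in the Lie algebra. The sum of the copies of $Y$ on the $m_r$ legs annihilates $R_r$. Taking the expectation of its square gives
\[
\varphi_r(Y^2\otimes1)+(m_r-1)\varphi_r(Y\otimes Y)=0 .
\]
Extend the $\varphi_r$ to states on $M_q(\C)^{\otimes\infty}$, and let $\varphi$ be a weak$^*$ cluster point. Then $\varphi$ is permutation invariant, $\varphi(P_l)=0$ for all $l\ge1$, and $\varphi(Y\otimes Y)=0$ for all $Y$.

On a product state these expectations are the nonnegative numbers $\tr(\varrho^{\otimes l}P_l)$ and $\tr(\varrho Y)^2$. By St\o rmer's theorem, there is a density matrix $\varrho$ for which they all vanish. Regard $\xi:=\varrho^{1/2}$ as a vector in the Hilbert--Schmidt space $M_q(\C)$, on which $G$ acts by left multiplication. Then $\langle\xi,Y\xi\rangle=0$ for all $Y$, and $P_l\xi^{\otimes l}=0$ for all $l\ge1$. The second property says that every homogeneous invariant polynomial of positive degree vanishes at $\xi$. This contradicts the Kempf--Ness theorem and proves the claim.

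Now let $m>r$, and let $R\in\II_m$ with $\norm R\le1$. By the claim, $R=\Lambda_{m,r}\tilde R$ for some $\tilde R\in\II_m$ with $\norm{\tilde R}\le r$. For $|J|=l$, the vector $P_J\tilde R$ lies in $\II_{m-l}\otimes\II_l$ after a permutation of the legs. Expanding the second factor in an orthonormal basis writes it as a sum of at most $q^l$ elementary tensors, each of norm at most $r$. The coefficients in $\Lambda_{m,r}$ add up to $r$, so the lemma holds with $C_0=r^2q^r$.
\end{proof}

\end{document}
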